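\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}
\usepackage[authoryear,round]{natbib}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\L}{\mathscr{L}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\let\phi=\varphi

\title{On length-constrained principal curves for a general loss:\\ finite curvature, and injectivity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the curves $f$ in $\R^d$, open or closed, which minimize $\E[V(d(X,\Im f))]$ under a bound on their length, when the minimum is positive. For $V(r)=r^2$, Delattre and Fischer proved that such curves have finite total curvature and satisfy an Euler--Lagrange equation with a positive multiplier. We prove this for every $C^1$ loss whose derivative is positive on $(0,\infty)$, assuming nothing on $X$ beyond integrability. This covers $V(r)=r^p$ for all $p\ge1$, and the conclusion fails for $p<1$.

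We deduce that, for $p\ge 2$, optimal curves are injective in every dimension, except for closed curves that run twice over a segment. For $1\le p<2$, we construct self-intersecting minimizers, as conjectured by Lu and Slep\v{c}ev. The method also proves, for all $p\geq 1$, a conjecture of O'Brien, Kobayashi and Kim on the average-distance problem over connected sets.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

Let $X$ be a random vector in $\R^d$ with distribution $\mu$, and let $V$ be an increasing loss function. This paper deals with the problem
\begin{equation}\label{eq:pb}
\text{minimize }\ \Delta(f)=\E\left[V\big(d(X,\Im f)\big)\right]\ \text{ among the curves $f$ with length }\L(f)\le L.
\end{equation}
For $V(r)=r^2$, its solutions are the length-constrained principal curves of \cite{KKLZ}, a variational substitute for the self-consistent curves of \cite{HS}. Other losses, such as $r^p$ or the robust loss $r/(1+r)$, are used for curve estimation by \cite{DF19}. We write $G(L)$ for the minimum in \eqref{eq:pb} and assume that $G(L)>0$. Without this assumption, any rectifiable curve can be a solution.

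For the quadratic loss, \citet[Theorem 3.1]{DF} show that an optimal curve has finite total curvature and satisfies an Euler--Lagrange equation. The crux is that the Lagrange multiplier does not vanish, since otherwise the equation says nothing about the curvature. They derive this from the default of self-consistency of optimal curves. Their argument is specific to the square, and they ask for a counterpart for other exponents.

\subsection{Description of the results}

Our main result, Theorem \ref{theo:main}, gives finite curvature and a positive multiplier for every loss $V\in C^1([0,\infty))$ with $V'>0$ on $(0,\infty)$. The loss need not be convex. The distribution may have unbounded support, and it may charge the optimal curve. The equation holds for every choice of the projection index, on the original probability space. Among powers $r^p$, the theorem covers all $p\ge1$, and this range is sharp (Proposition \ref{pro:small}).

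There are two applications. First, for $V(r)=r^p$ and in any dimension, optimal curves have no multiple point if $p\ge2$ or if $\mu$ has a bounded density, apart from closed curves that run twice over a segment (Theorem \ref{theo:inj}). The threshold $p=2$ is sharp (Proposition \ref{pro:double}). Second, the default of self-consistency extends, for all $p\ge1$, to minimizers among connected sets, which are therefore finite trees (Theorem \ref{theo:sets}).

Finally, two optimal curves for the same problem may have different multipliers (Proposition \ref{pro:kink}). This answers another question of \cite{DF}.

\subsection{Comparison with previous results}

\cite{LS} consider, for compactly supported $\mu$ and $p\ge 1$, the penalized criterion
\begin{equation}\label{eq:pen}
\int d(x,\Im f)^p\,d\mu(x)+\lambda\L(f),
\end{equation}
in which a positive multiplier is part of the data. They bound the total curvature of minimizers. In the plane, they prove injectivity if $p\ge2$ or if $\mu$ has a bounded density, and they conjecture that it can fail for $1\le p<2$. The injectivity theorem of \cite{DF} is also planar. Both proofs use the fact that one of two tangent branches lies on a definite side of the other. We replace this by a second-order optimality condition, which is available in all dimensions.

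The average-distance problem of \cite{BOS} reads
\begin{equation}\label{eq:sets}
\text{minimize }\ \E\left[V\big(d(X,\Sigma)\big)\right]\ \text{ among compact connected sets $\Sigma$ with }\mathcal H^1(\Sigma)\le L.
\end{equation}
In this literature, the default of self-consistency is called nontriviality of the barycentre field. Adapting the argument of \cite{DF}, \cite{OKK} prove it for $p=2$ and $p>(3+\sqrt5)/2$, when $\mu$ is compactly supported and vanishes on sets of finite length. They conjecture it for $p\ge 2$, and as likely for all $p\ge1$. The strongest result we know is due to \cite{OB}. It requires $V\in C^{1,1}_{\rm loc}([0,\infty))$, which leaves out $1<p<2$, as well as $\mu(B(x,\e))=o(\e)$ for every $x$. Theorem \ref{theo:sets} gives the whole conjectured range, under the hypotheses of \cite{OKK}.

From \cite{DF} we keep the general scheme: save length by a global deformation, and spend it locally. They save by a homothety and spend on a small cross. We save by a smoothing adapted to the projected distribution, and we spend on a broken line raised over a chord. As a result, the mass lying close to the curve only has to be controlled by a Lipschitz bound on $V$. The proof gives no explicit lower bound on the multiplier.

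\subsection{Organization of the paper}

Notation is fixed in Section \ref{sec:not}. The main theorem is stated and proved in Section \ref{sec:main}. Sections \ref{sec:inj} and \ref{sec:sets} contain the two applications, and Section \ref{sec:ex} the counterexamples.

\section{Definitions and notation}\label{sec:not}

The Euclidean norm and inner product of $\R^d$, $d\geq 1$, are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The length of an interval $I$ is $|I|$. Unless otherwise stated, we assume that
\begin{equation}\label{eq:V}
\begin{gathered}
V\in C^1([0,\infty)),\qquad V(0)=0,\qquad V'>0\text{ on }(0,\infty),\\
\E[V(\|X\|)]<\infty,\qquad \E\Big[\max_{0\le s\le\|X\|+c}V'(s)\Big]<\infty\quad\text{for every }c>0.
\end{gathered}
\end{equation}
For $V(r)=r^p$ with $p\ge1$, this just means that $\E[\|X\|^p]<\infty$.

The class $\mathcal C_L$ consists either of all curves with length at most $L$ (the open case), or of all closed curves with length at most $L$ (the closed case). A curve $f\in\mathcal C_L$ is optimal if $\Delta(f)=G(L):=\min_{\mathcal C_L}\Delta$. Existence follows from the Arzel\`a--Ascoli theorem; see \cite{DF19}.

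A curve $f$ with length $L$ is parameterized by arc length on $\T$, where $\T=[0,L]$ in the open case and $\T=\R/L\mathbb Z$ in the closed case. For $\phi$ in the Sobolev space $H^1(\T;\R^d)$, we set
$$\ell(\phi)=\int_\T\langle f',\phi'\rangle\,dt.$$
Note that $\ell(f)=L$. Since $\|z\|\le(1+\|z\|^2)/2$, we have
\begin{equation}\label{eq:len}
\L(f+\phi)\le L+\ell(\phi)+\frac12\int_\T\|\phi'\|^2dt.
\end{equation}

We say that $f$ has \emph{finite curvature} if there is a finite $\R^d$-valued measure $f''$ on $\T$ such that $\ell(\phi)=-\int\langle\phi(t),f''(dt)\rangle$ for all Lipschitz $\phi$. Its variation measure is denoted by $|f''|$. In that case $f'$ has bounded variation, so the one-sided derivatives $f'_\pm$ exist everywhere and have norm $1$. Moreover $f''(\{t\})=f'_+(t)-f'_-(t)$, except at the ends of an open curve, where $f''(\{0\})=f'_+(0)$ and $f''(\{L\})=-f'_-(L)$.

A \emph{projection index} is a random variable $\hat t$ in $\T$ such that $\|X-f(\hat t)\|=d(X,\Im f)$. The smallest minimizing parameter in $[0,L]$ is one. We write
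$$\hat X=f(\hat t),\qquad R=\|X-\hat X\|.$$

\section{Main result and proof}\label{sec:main}

\subsection{Main theorem and comments}

\begin{theo}\label{theo:main}
Assume \eqref{eq:V}. Let $L>0$ satisfy $G(L)>0$, and let $f\in\mathcal C_L$ be optimal. Then $\L(f)=L$, and $f$, parameterized by arc length, has finite curvature.

Moreover, for every projection index $\hat t$, there exist $\lambda>0$ and a random vector $W$ such that
\begin{equation}\label{eq:W}
W=V'(R)\,\frac{X-\hat X}{R}\ \text{ on }\{R>0\},\qquad \|W\|\le V'(0)\ \text{ on }\{R=0\},
\end{equation}
and, for every bounded Borel function $\phi:\T\to\R^d$,
\begin{equation}\label{eq:EL}
\E\big[\langle W,\phi(\hat t)\rangle\big]=-\lambda\int_\T\langle\phi(t),f''(dt)\rangle.
\end{equation}
\end{theo}

\begin{rem}
Equation \eqref{eq:EL} bounds the curvature locally: for every Borel set $B\subset\T$,
\begin{equation}\label{eq:curv}
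\lambda|f''|(B)\le\E\big[\|W\|\I_{\{\hat t\in B\}}\big].
\end{equation}
With $\phi=f$, it gives $\E[\langle W,\hat X\rangle]=\lambda L>0$. Thus $\E[W|\hat X]$ is not almost surely zero. This is the default of self-consistency for the loss $V$.
\end{rem}

\begin{rem}\label{rem:unique}
Suppose that $V'(0)=0$, as for $r^p$ with $p>1$. Then $\hat X$, $W$ and $\lambda$ are determined by $f$. Indeed, a constant $\phi$ gives $\E[W]=0$ for every projection index; this is the translation argument of \citet[Proposition 3.1]{DF}. Given two indices, use the first one on an arbitrary event $S$ and the second one elsewhere. This yields $\E[(W_1-W_2)\I_S]=0$, so $W_1=W_2$ and $\hat X_1=\hat X_2$ a.s.
\end{rem}

\subsection{The multiplier}\label{sec:mult}

With a view to Section \ref{sec:sets}, we isolate the properties that the proof uses. In Sections \ref{sec:mult} and \ref{sec:default}, $f:\T\to\R^d$ is a curve with unit speed, $\hat t$ is a random variable in $\T$, $\hat X=f(\hat t)$ and $R=\|X-\hat X\|$. We assume that there is an event $A_0$ with positive probability such that:
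\begin{itemize}
\item[(A1)] On $A_0$, we have $R=d(X,\Im f)>0$.
\item[(A2)] $\E[V(\|X-F(\tilde t)\|)]\ge\E[V(R)]$ for every curve $F:\T\to\R^d$ with $\L(F)\le L$ and every random variable $\tilde t$ equal to $\hat t$ outside $A_0$.
\end{itemize}
Let $W_0=V'(R)(X-\hat X)/R$ on $\{R>0\}$, and $W_0=0$ elsewhere. For continuous $\phi:\T\to\R^d$, set
$$\Phi(\phi)=\E\big[V(\|X-\hat X-\phi(\hat t)\|)-V(R)\big].$$
By dominated convergence,
$$\Psi(\phi):=\lim_{\beta\downarrow0}\frac{\Phi(\beta\phi)}\beta=-\E[\langle W_0,\phi(\hat t)\rangle]+V'(0)\,\E\big[\|\phi(\hat t)\|\I_{\{R=0\}}\big].$$
The functional $\Psi$ is sublinear. We define the multiplier as the lowest first-order cost of saving one unit of length:
$$\lambda=\inf\{\Psi(\phi):\ \phi\text{ Lipschitz},\ \ell(\phi)=-1\}.$$

\begin{lem}\label{lem:mult}
We have $0\le\lambda<\infty$, and there exists $W$ satisfying \eqref{eq:W} such that $\E[\langle W,\phi(\hat t)\rangle]=\lambda\ell(\phi)$ for every Lipschitz $\phi$.
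\end{lem}

\begin{proof}
If $\ell(\phi)<0$, then $\L(f+\beta\phi)\le L$ for small $\beta>0$ by \eqref{eq:len}, so $\Psi(\phi)\ge0$ by (A2). Considering $\phi-\e f$ with $\e\downarrow0$, we get the same conclusion if $\ell(\phi)=0$. In particular $0\le\lambda\le\Psi(-f/L)$. If $\ell(\phi)=1$ and $\ell(\psi)=-1$, then $\Psi(\phi)+\Psi(\psi)\ge\Psi(\phi+\psi)\ge0$, whence $\Psi(\phi)+\lambda\ge0$. By homogeneity, $\Psi(\phi)+\lambda\ell(\phi)\ge0$ for all Lipschitz $\phi$, that is,
$$\E[\langle W_0,\phi(\hat t)\rangle]-\lambda\ell(\phi)\le V'(0)\,\E\big[\|\phi(\hat t)\|\I_{\{R=0\}}\big].$$
The left-hand side is therefore a linear function of $\phi(\hat t)\I_{\{R=0\}}\in L^1(\P;\R^d)$, with norm at most $V'(0)$. By the Hahn--Banach theorem, it equals $\E[\langle W_*,\phi(\hat t)\rangle]$ for some $W_*$ with $\|W_*\|\le V'(0)\I_{\{R=0\}}$. Take $W=W_0-W_*$.
\end{proof}

\subsection{Default of self-consistency}\label{sec:default}

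\begin{pro}\label{pro:key}
Under {\rm(A1)} and {\rm(A2)}, we have $\lambda>0$.
\end{pro}

\subsubsection*{First insight into the proof}

Replace a short arc, of length $w$, by a tent of height $h$ over its chord. This uses an additional length of order $h^2/w$. If a mass $q$ projects nearby and gets closer to the curve by an amount of order $h$, the gain per unit of length is of order $qw/h$. The height $h$ must exceed the amount by which the curve bends away from this mass. So only the component of the curvature in the direction of $X-\hat X$ matters.

If a smoothed version of $f$ has curvature of size $K$, smoothing saves length at a unit cost of order $1/K$. Since $\hat X$ is a nearest point, the component of this curvature along $X-\hat X$ essentially has a sign. Its integral is $o(K)$ as $K\to\infty$, so it is $o(K)$ in $L^1$. Tents then gain more than smoothing costs, which contradicts optimality. Hence $K$ does not tend to infinity, and tents yield a gain per unit of length that is bounded below.

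\subsubsection*{Complete proof}

By (A1), there are a unit vector $u$, a number $r>0$ and an event $A\subset A_0$ with $\P(A)>0$ on which
$$\langle X-\hat X,u\rangle\ge r,\qquad R\le2r.$$
Define two finite measures $\nu\le\sigma$ on $\T$ by
$$\nu(B)=\P(A\cap\{\hat t\in B\}),\qquad\sigma(B)=\E\Big[\Big(1+\max_{[0,R+1]}V'\Big)\I_{\{\hat t\in B\}}\Big].$$
If $\phi_1,\phi_2$ are bounded by $1$, then
\begin{equation}\label{eq:lip}
\E\Big|V(\|X-\hat X-\phi_1(\hat t)\|)-V(\|X-\hat X-\phi_2(\hat t)\|)\Big|\le\int\|\phi_1-\phi_2\|\,d\sigma.
\end{equation}
For $s\in\T$, the random variable
\begin{equation}\label{eq:D}
D_s=\|X-f(s)\|^2-R^2=\|f(s)-\hat X\|^2+2\langle X-\hat X,\hat X-f(s)\rangle
\end{equation}
is nonnegative on $A$. We fix
$$c_0=\min\Big\{\frac1{72},\ \frac r6,\ \frac r{8L},\ \frac1{L+2},\ \frac1{72}\min_{[r/4,3r]}V'\Big\}.$$
A \emph{site} $(I,J,S,h)$ consists of two intervals $J=[a,b]\subset I$ of $\T$ with $a<b$, an event $S\subset A\cap\{\hat t\in I\}$ and a number $h>0$, such that
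$$|I|\le c_0,\qquad h\le c_0,\qquad\sigma((a,b))\le c_0\P(S),\qquad D_a+D_b\le rh\ \text{ on }S.$$
The first lemma says that a site bounds from below the cost of saving length.

\begin{lem}\label{lem:tent}
Let $(I,J,S,h)$ be a site. Let $\phi\in H^1(\T;\R^d)$ and $\gamma>0$ satisfy $\|\phi\|_\infty\le L$ and $\L(f+\phi)\le L-\gamma$. Set $\beta=2h^2/(\gamma|J|)$. If
\begin{equation}\label{eq:small}
\beta\le c_0\quad\text{and}\quad\beta\Big(|I|+\int_I\|\phi'\|dt\Big)\le c_0h,
\end{equation}
then
$$\frac{\Phi(\beta\phi)}{\beta\gamma}\ge\frac{c_0\,\P(S)\,|J|}{2h}.$$
\end{lem}

Next, we smooth the curve. For $\alpha>0$ and a continuous function $\xi:\T\to\R$, let $P_\alpha\xi$ be the minimizer of $\int(z-\xi)^2d\sigma+\alpha\int(z')^2dt$ over $z\in H^1(\T)$, that is, the first-order smoothing spline of $\xi$. It exists and is unique because $\sigma\ne0$, and it is characterized by
\begin{equation}\label{eq:res}
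\alpha\int(P_\alpha\xi)'\,\zeta'\,dt=\int(\xi-P_\alpha\xi)\,\zeta\,d\sigma\quad\text{for all }\zeta\in H^1(\T).
\end{equation}
The operator $P_\alpha$ is linear, fixes constants and preserves $\sigma$-integrals. It also preserves nonnegativity, since $|z|$ does at least as well as $z$ when $\xi\ge0$. Applying it coordinatewise, we set $g=P_\alpha f$ and $e=f-g$, and we define $K=K_\alpha\ge0$ by
$$\alpha K^2=\int\|e'\|^2dt+\frac2\alpha\int\|e\|^2d\sigma.$$
Finally, let $v:\T\to\R^d$, with $\|v\|\le2r$, be the density defined by
$$\int_Bv\,d\sigma=\E\big[(X-\hat X)\I_{A\cap\{\hat t\in B\}}\big].$$
For $\eta\in(0,1)$, choose a Lipschitz function $v_\eta$ with $\|v-v_\eta\|_{L^2(\sigma)}\le\eta$, and set
$$C_\eta=1+L+L\Lip(v_\eta),\qquad\kappa=\eta K+C_\eta,\qquad\delta=\alpha/\eta^2.$$

\begin{lem}\label{lem:smooth}
We have $0<\alpha K^2\le L$, $\|e\|_\infty\le L$, $\L(g)\le L-\alpha K^2/2$, and
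$$\int|\langle v_\eta,e\rangle|\,d\sigma\le2\alpha\kappa.$$
\end{lem}

These estimates produce sites.

\begin{lem}\label{lem:site}
Suppose that $\nu$ has no atom. There is a constant $C_1$, independent of $\eta$ and $\alpha$, with the following property. For every $\eta\in(0,1)$ and all sufficiently small $\alpha$, there is a site such that
$$h=C_1\delta\kappa,\qquad\P(S)|J|\ge\frac\delta{C_1},\qquad\P(S)|I|\le2\delta,\qquad\int_I\|e'\|dt\le h.$$
For fixed $\eta$, both $|I|$ and $\P(S)$ tend to $0$ with $\alpha$.
\end{lem}

We first derive the proposition from these lemmas, and then prove them.

\begin{proof}[Proof of Proposition \ref{pro:key}]
We claim that it suffices to find $c>0$ and a sequence of sites with
\begin{equation}\label{eq:good}
|I|\to0,\qquad\P(S)|J|\ge ch.
\end{equation}
Indeed, let $\phi_0$ be Lipschitz with $\ell(\phi_0)=-1$. For a small fixed $\tau>0$, the pair $\phi=\tau\phi_0$, $\gamma=\tau/2$ is admissible in Lemma \ref{lem:tent}, by \eqref{eq:len}. Along the sequence, $h\to0$ and $\beta\le2h/(c\gamma)$, so \eqref{eq:small} eventually holds. In the limit, the lemma gives $2\Psi(\phi_0)\ge c_0c/2$. Hence $\lambda\ge c_0c/4$.

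Suppose that $\nu$ has an atom $t_0$. Let $I=J$ be an interval of length $w$ having $t_0$ as an endpoint, and let $S=A\cap\{\hat t=t_0\}$, $h=5w$. On $S$, we have $D_a+D_b\le4rw+w^2$. Moreover $\sigma((a,b))\to0$ as $w\to0$. For small $w$, we thus obtain sites satisfying \eqref{eq:good}.

Suppose now that $\nu$ has no atom. The sites of Lemma \ref{lem:site} satisfy
\begin{equation}\label{eq:ratio}
\frac{\P(S)|J|}h\ge\frac1{C_1^2\kappa}.
\end{equation}
If $K_\alpha$ is bounded along some sequence $\alpha\to0$, this gives \eqref{eq:good}, with $\eta=1/2$ say.

It remains to exclude that $K_\alpha\to\infty$ as $\alpha\to0$. Assume that this happens, and fix $\eta$. For small $\alpha$, we have $\kappa\le2\eta K$. By Lemma \ref{lem:smooth}, we may take $\phi=-e$ and $\gamma=\alpha K^2/2$ in Lemma \ref{lem:tent}. Then
$$\beta=\frac{4h^2}{\alpha K^2|J|}\le4C_1^3\,\P(S)\,\frac{\kappa^2}{\eta^2K^2}\le16C_1^3\,\P(S)\to0.$$
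Moreover, $\beta|I|\le32C_1^3\delta=o(h)$ because $\kappa\to\infty$, and $\beta\int_I\|e'\|dt\le\beta h=o(h)$. So \eqref{eq:small} holds for small $\alpha$. By \eqref{eq:lip} and the definition of $K$,
$$\Phi(-\beta e)\le\beta\int\|e\|d\sigma\le\beta\alpha K\sigma(\T)^{1/2}.$$
Lemma \ref{lem:tent} and \eqref{eq:ratio} now yield
$$\frac{2\sigma(\T)^{1/2}}K\ge\frac{c_0}{2C_1^2\kappa}\ge\frac{c_0}{4C_1^2\eta K}.$$
Since $C_1$ does not depend on $\eta$, this is false when $\eta$ is chosen small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tent}]
Define $k\ge0$ by $4k^2=|J|^2-\|f(b)-f(a)\|^2$, and let $\bar h=\max(h,k)\le c_0$. The arc $f|_J$ stays within distance $k$ of its chord. Indeed, for $t=(1-\theta)a+\theta b$ with $\theta\in[0,1]$,
\begin{align*}
&\|f(t)-(1-\theta)f(a)-\theta f(b)\|^2\\
&\qquad=(1-\theta)\|f(t)-f(a)\|^2+\theta\|f(t)-f(b)\|^2-\theta(1-\theta)\|f(b)-f(a)\|^2\\
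&\qquad\le4\theta(1-\theta)k^2.
\end{align*}
Set $s=(a+b)/2$, $z=(f(a)+f(b))/2$ and $y=z+\bar hu$. Let $f+\psi$ be the curve which equals $f$ outside $(a,b)$, is affine on each half of $J$, and takes the value $y$ at $s$. Then $\|\psi\|_\infty\le2\bar h$. By the parallelogram law, the two new segments have total length at most
$$\big(\|f(b)-f(a)\|^2+4\bar h^2\big)^{1/2}\le\big(|J|^2+4h^2\big)^{1/2}\le|J|+\beta\gamma.$$
Length being convex, the curve $F=(1-\beta)(f+\psi)+\beta(f+\phi)$ satisfies $\L(F)\le L$.

On $S$, we have $\|z-\hat X\|\le|I|\le c_0$ and $\|X-z\|^2\le R^2+rh/2$. Hence
$$\|X-y\|^2\le R^2+\frac{r\bar h}2-2\bar h(r-c_0)+\bar h^2\le R^2-r\bar h.$$
Let $X'=X-\beta\phi(\hat t)$ and $R'=\|X'-\hat X\|$. On $S$, we have $R'\in[r/2,3r]$ and, by \eqref{eq:small},
$$\|X'-y\|^2-R'^2=\|X-y\|^2-R^2+2\beta\langle\phi(\hat t),y-\hat X\rangle\le-r\bar h+2\beta L(|I|+\bar h)\le-\frac{r\bar h}2.$$
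Thus $\|X'-y\|\le R'-\bar h/12$. Since $F(s)=y+\beta(\phi(s)-\psi(s))$, we get
$$\|X-F(s)\|\le\|X'-y\|+\beta\int_I\|\phi'\|dt+2\beta\bar h\le R'-\frac{\bar h}{24}.$$
By the choice of $c_0$, it follows that $V(\|X-F(s)\|)\le V(R')-3c_0\bar h$ on $S$.

Apply (A2) to $F$, with $\tilde t=s$ on $S$ and $\tilde t=\hat t$ elsewhere. Outside $S$, use \eqref{eq:lip} with $\phi_1=(1-\beta)\psi+\beta\phi$ and $\phi_2=\beta\phi$. This gives
$$0\le\Phi(\beta\phi)-3c_0\bar h\,\P(S)+2\bar h\,\sigma((a,b))\le\Phi(\beta\phi)-c_0h\,\P(S).$$
Divide by $\beta\gamma=2h^2/|J|$ to conclude.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
By \eqref{eq:res}, $\alpha\int\langle g',e'\rangle dt=\int\|e\|^2d\sigma$. Expanding $L=\int\|g'+e'\|^2dt$, we find $\int\|g'\|^2dt=L-\alpha K^2$. So $\alpha K^2\le L$ and $\L(g)\le\frac12\int(1+\|g'\|^2)dt=L-\alpha K^2/2$. If $K=0$, then $e=0$, and \eqref{eq:res} gives $\ell(f)=0$, which is false. As $P_\alpha$ is positive and fixes constants, $g$ takes its values in the convex hull of $\Im f$. Hence $\|e\|_\infty\le L$.

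For $t\in\T$, let
$$k(t)=P_\alpha\big(\|f-f(t)\|^2\big)(t)=P_\alpha(\|f\|^2)(t)-\|f(t)\|^2+2\langle f(t),e(t)\rangle.$$
Then $k\ge0$ and $\int k\,d\sigma=2\int\langle f,e\rangle d\sigma=2\alpha\int\langle f',g'\rangle dt\le2\alpha L$. On $A$, apply $P_\alpha$ to the nonnegative function $s\mapsto D_s$ and evaluate the result at $\hat t$. By \eqref{eq:D},
$$k(\hat t)+2\langle X-\hat X,e(\hat t)\rangle\ge0.$$
Therefore $\int_B\langle v,e\rangle d\sigma\ge-\frac12\int_Bk\,d\nu\ge-\alpha L$ for every Borel set $B$, so that
$$\int|\langle v,e\rangle|\,d\sigma\le\int\langle v,e\rangle\,d\sigma+2\alpha L.$$
Replacing $v$ by $v_\eta$ changes each of these two integrals by at most $\eta\|e\|_{L^2(\sigma)}\le\eta\alpha K$. Finally, $\int\langle v_\eta,e\rangle d\sigma=\alpha\int\langle g',v_\eta'\rangle dt\le\alpha L\Lip(v_\eta)$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:site}]
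In this proof, $C$ denotes constants that depend neither on $\eta$ nor on $\alpha$.

\emph{Choice of $I$.} Cut $[0,L]$, from left to right, into closed intervals $I_1,\dots,I_n$ with $|I_i|\nu(I_i)=\delta$, and a remainder for which this product is less than $\delta$. Each piece has length or $\nu$-mass at most $\sqrt\delta$. Since $\nu$ has no atom, the largest mass tends to $0$ with $\alpha$. Write $q_i=\nu(I_i)$, and call $i$ \emph{heavy} if $q_j\le2q_i$ for each neighbor $j$ of $i$ in $\{1,\dots,n\}$.

From an index which is not heavy, move to a neighbor with more than twice its mass, and repeat. The walk stops at a heavy index $i$. The indices whose walk stops at $i$ have total mass at most $q_i(1+2\sum_{j\ge1}2^{-j})=3q_i$. So, for small $\alpha$, the heavy indices other than $1$ and $n$ have total mass at least $\nu(\T)/4$. For such an index, let $I_i^*$ be the interval with the same center as $I_i$ and twice its length. Since $|I_{i\pm1}|\ge|I_i|/2$, we have $I_i^*\subset I_{i-1}\cup I_i\cup I_{i+1}$. Thus a point belongs to at most six of the $I_i^*$.

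By Lemma \ref{lem:smooth} and the Cauchy--Schwarz inequality, the measure
$$m=\Big(1+\frac{\|e'\|^2}{\alpha K^2}\Big)dt+\Big(1+\frac{\|v-v_\eta\|}\eta+\frac{\|e\|}{\alpha K}+\frac{|\langle v_\eta,e\rangle|}{\alpha\kappa}\Big)\sigma$$
has total mass at most $C$. Hence one of these heavy indices satisfies $m(I_i^*)\le Cq_i$. We fix it and write $I=I_i^*$, $q=q_i$, $w=|I_i|$, so that $qw=\delta$. Then $w\le Cq$, and
\begin{equation}\label{eq:loc}
w^2\le C\delta,\qquad\int_I\|e'\|dt\le\big(Cwq\alpha K^2\big)^{1/2}\le C\delta\kappa.
\end{equation}
In particular $|I|\to0$, and we may assume that $|I|\Lip(v_\eta)\le\eta$.

\emph{Estimate of $D_s$.} Let $s_0$ be the left endpoint of $I$, and let $s$ belong to the last quarter of $I$. Each $t\in I_i$ can be written $t=(1-\theta)s_0+\theta s$ with $\theta=\theta(t)\in[1/4,1]$. For a function $\xi$, set $Q\xi(t)=\xi(t)-(1-\theta)\xi(s_0)-\theta\xi(s)$. On the event $S_0=A\cap\{\hat t\in I_i\}$, formula \eqref{eq:D} gives
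$$\tfrac14D_s\le(1-\theta)D_{s_0}+\theta D_s\le4w^2+2\langle X-\hat X,Qf(\hat t)\rangle.$$
We have $Qf=Qg+Qe$ and $\|Qe\|\le\int_I\|e'\|dt$. By \eqref{eq:loc}, and since $\kappa\ge1$,
\begin{equation}\label{eq:Ds}
\E[D_s\I_{S_0}]\le Cq\delta\kappa+8\int_{I_i}\langle v(t),Qg(t)\rangle\,\sigma(dt).
\end{equation}
Let $\zeta_t$ vanish outside $[s_0,s]$ and have slope $1-\theta$ on $[s_0,t]$ and slope $-\theta$ on $[t,s]$. Then $0\le\zeta_t\le w$, and \eqref{eq:res} gives
$$Qg(t)=\int g'\,\zeta_t'\,d\tau=\frac1\alpha\int_I\zeta_t(\tau)e(\tau)\,\sigma(d\tau).$$
For $t,\tau\in I$, we have
$$|\langle v(t),e(\tau)\rangle|\le|\langle v_\eta(\tau),e(\tau)\rangle|+\big(\|v(t)-v_\eta(t)\|+\eta\big)\|e(\tau)\|.$$
Since $m(I)\le Cq$, the integral of the right-hand side over $I\times I$ with respect to $\sigma\otimes\sigma$ is at most $Cq^2\alpha(\kappa+\eta K)$. The last term of \eqref{eq:Ds} is thus at most $Cwq^2\kappa$. We conclude that
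\begin{equation}\label{eq:Ds2}
\E[D_s\I_{S_0}]\le Cq\delta\kappa.
\end{equation}

\emph{Choice of $J$, $S$ and $h$.} Since $\sigma(I)\le Cq$, there is an integer $N$, independent of $\eta$ and $\alpha$, such that $\sigma(I)/N\le c_0q/2$. Cut the last quarter of $I$ into $N$ equal intervals. One of them, $J=[a,b]$, satisfies $\sigma((a,b))\le c_0q/2$. Set $h=C_1\delta\kappa$ and $S=S_0\cap\{D_a+D_b\le rh\}$. If $C_1\ge4N$ is large enough, then $\int_I\|e'\|dt\le h$ by \eqref{eq:loc}, and $q/2\le\P(S)\le q$ by \eqref{eq:Ds2} and Markov's inequality. Finally, $h\to0$ with $\alpha$, because $\alpha K\le\sqrt{\alpha L}$. So $(I,J,S,h)$ is a site with the announced properties.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

As $G(L)>0$, the support of $\mu$ contains a point $x\notin\Im f$. If $\L(f)<L$, insert in $f$, at a point nearest to $x$, a short round trip toward $x$. This decreases the distance to the curve on a neighborhood of $x$ and increases it nowhere, contradicting optimality. Hence $\L(f)=L$.

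For any projection index, (A1) and (A2) hold with $A_0=\{R>0\}$. Lemma \ref{lem:mult} and Proposition \ref{pro:key} provide $W$ and $\lambda>0$. They show that $f$ has finite curvature, with $f''(B)=-\lambda^{-1}\E[W\I_{\{\hat t\in B\}}]$. This is \eqref{eq:EL}.\qed

\section{An application: injectivity in every dimension}\label{sec:inj}

\begin{theo}\label{theo:inj}
Let $d\ge2$ and $V(r)=r^p$ with $p\ge1$ and $\E[\|X\|^p]<\infty$. If $p<2$, assume that $\mu$ has a bounded density. Let $L>0$ satisfy $G(L)>0$, and let $f:\T\to\R^d$ be optimal and parameterized by arc length.
\begin{itemize}
\item[$(i)$] In the open case, $f$ is injective.
\item[$(ii)$] In the closed case, either $f$ is injective on $\T$, or it runs back and forth over a segment.
\end{itemize}
\end{theo}

\begin{rem}
The theorem applies to nonconstant minimizers of \eqref{eq:pen}, and so extends \citet[Theorem 1.3]{LS} to all dimensions. Indeed, such a curve is optimal for its own length, and it satisfies $\Delta(f)>0$. The latter is clear if $\mu$ has a density. If $p\ge2$ and $\Delta(f)=0$, the curve $(1-\e)f$ would be better for small $\e$.
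\end{rem}

Fix $\hat t$, $W$ and $\lambda$ as in Theorem \ref{theo:main}, and set $\omega(h)=h\log(1/h)$, $\omega(0)=0$. The hypotheses are used through the bound
\begin{equation}\label{eq:log}
\E[(R+h)^{p-2}]=O(\log(1/h))\quad\text{as }h\to0.
\end{equation}
This is clear for $p\ge2$. For $p<2$ and $\rho\le1$, the $\rho$-neighborhood of $\Im f$ is covered by at most $L/\rho+1$ balls of radius $2\rho$. So $\P(R\le\rho)\le C\rho$, and \eqref{eq:log} follows from $(R+h)^{p-2}\le1+(R+h)^{-1}$.

The next lemma says that two branches which are close to each other receive little force.

\begin{lem}\label{lem:margin}
Let $U_0,U_1$ be disjoint closed subsets of $\T$. There is a constant $C$ such that the following holds for all small $h>0$. Let $\tilde t$ be a random variable in $\T$, and let $S$ be an event on which $\|f(\tilde t)-f(\hat t)\|\le h$, one of $\hat t,\tilde t$ lies in $U_0$, and the other one lies in $U_1$. Then $\E[\|W\|\I_S]\le C\omega(h)$.
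\end{lem}

\begin{proof}
Let $\chi$ be a Lipschitz function equal to $0$ on $U_0$ and to $1$ on $U_1$. For $\xi$ among the vectors of the canonical basis and their opposites, let
$$S_\xi=S\cap\big\{(\chi(\tilde t)-\chi(\hat t))\langle W,\xi\rangle\ge\|W\|/\sqrt d\big\}.$$
These $2d$ events cover $S$, so it is enough to treat one of them.

Set $\psi=3\sqrt d\,h\chi\xi-\gamma f$, where $\gamma\in\R$ is determined by $\ell(\psi)=-C'h^2$. For $h\le1/C'$, the quantities $|\gamma|$, $\|\psi\|_\infty$ and $\|\psi'\|_\infty$ are at most $C''h$, with $C''$ independent of $C'$. We choose $C'=LC''^2/2$, so that $\L(f+\psi)\le L$ by \eqref{eq:len}. Let
$$Z=\psi(\hat t)+\I_{S_\xi}\Big[(1-\gamma)\big(f(\tilde t)-f(\hat t)\big)+3\sqrt d\,h\big(\chi(\tilde t)-\chi(\hat t)\big)\xi\Big].$$
Then $\hat X+Z$ equals $(f+\psi)(\tilde t)$ on $S_\xi$ and $(f+\psi)(\hat t)$ elsewhere, and $\|Z\|\le Ch$. For small $h$, we have $|1-\gamma|\le2$, and \eqref{eq:EL} gives
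$$\E[\langle W,Z\rangle]\ge-\lambda C'h^2+h\,\E[\|W\|\I_{S_\xi}].$$
On the other hand,
$$\|X-\hat X-Z\|^p\le R^p-\langle W,Z\rangle+C\|Z\|^2(R+\|Z\|)^{p-2}.$$
This is Taylor's formula if $\|Z\|\le R/2$, and otherwise each term is $O(\|Z\|^p)$. The function $s\mapsto s^2(R+s)^{p-2}$ is increasing. Optimality of $f$ and \eqref{eq:log} therefore yield $\E[\langle W,Z\rangle]\le Ch\,\omega(h)$. The result follows.
\end{proof}

\begin{lem}\label{lem:fold}
Suppose that $f(t_0)=f(t_1)$ with $t_0\ne t_1$ in $\T$. Then, in the open case, $t_0,t_1\notin\{0,L\}$. In both cases, $f$ is affine near $t_0$ and $t_1$, and $f(t_0+s)=f(t_1-s)$ for small $|s|$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:margin} with $S=\{\hat t=t_0\}$ and $\tilde t=t_1$, and let $h\to0$. By \eqref{eq:curv}, $f''(\{t_0\})=0$, and likewise $f''(\{t_1\})=0$. So these parameters are not ends of an open curve, and $f$ is differentiable at both. As in \cite{LS}, reverse the direction of travel between $t_0$ and $t_1$. The new curve is optimal and has the same double point, so it is also differentiable at $t_0$. This means that $f'(t_0)=-f'(t_1)$.

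For small $s>0$, set
$$M(s)=\max_{|s'|\le s}\|f(t_0+s')-f(t_1-s')\|,\qquad N_s=[t_0-s,t_0+s]\cup[t_1-s,t_1+s].$$
Since $f'(t_0)+f'(t_1)=0$, we have $M(s)\le\int_0^s|f''|(N_\tau)\,d\tau$. Apply Lemma \ref{lem:margin}, with fixed neighborhoods $U_0,U_1$ of $t_0,t_1$, to $S=\{\hat t\in N_s\}$ and $\tilde t=t_0+t_1-\hat t$ on $S$. Letting $h\downarrow M(s)$ and using \eqref{eq:curv}, we obtain
$$|f''|(N_s)\le C\omega(M(s)),\qquad\text{hence}\qquad M(s)\le C\int_0^s\omega(M(\tau))\,d\tau.$$
Near $0$, the function $\omega$ is increasing and $1/\omega$ is not integrable. By Osgood's lemma, $M(s)=0$ for small $s$. Then $|f''|(N_s)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:inj}]
Suppose that $f(t_0)=f(t_1)$ with $t_0<t_1$. In the closed case, we view $f$ as an $L$-periodic function and require $t_1-t_0<L$. Let $c=(t_0+t_1)/2$. Set $s_*=\min(c,L-c)$ in the open case and $s_*=L/2$ in the closed case. The set
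$$\{s\in(0,s_*):f(c-s)=f(c+s)\}$$
is closed in $(0,s_*)$. By Lemma \ref{lem:fold}, it is open and contains $(t_1-t_0)/2$. So it is the whole interval, and $f$ is affine on $(c,c+s_*)$. In the closed case, this is the second alternative of $(ii)$. In the open case, we get $f(c-s_*)=f(c+s_*)$, where one of the two parameters is $0$ or $L$. This contradicts Lemma \ref{lem:fold}.
\end{proof}

\section{A second application: optimal connected sets}\label{sec:sets}

\begin{theo}\label{theo:sets}
Let $d\ge2$, $L>0$ and $V(r)=r^p$ with $p\ge1$. Assume that $\mu$ has compact support and vanishes on sets of finite $\mathcal H^1$ measure. Let $\Sigma$ solve \eqref{eq:sets}, let $Y$ be the image of $X$ by a Borel nearest-point projection onto $\Sigma$, and set $W=p\|X-Y\|^{p-2}(X-Y)$. Then
$$\P\big(\E[W|Y]\ne0\big)>0.$$
Consequently, $\Sigma$ is a finite tree whose branching points are triple, and each of its endpoints is an atom of the distribution of $Y$.
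\end{theo}

We use three known results, valid under the hypotheses of the theorem.
\begin{itemize}
\item $\Sigma$ contains no simple closed curve \citep[Theorem 5.6]{PS}.
\item If $\E[W|Y]$ is not almost surely zero, then every noncut point of $\Sigma$ is an atom of the distribution of $Y$ \citep[Theorem 1.3]{OB}.
\item If the distribution of $Y$ has an atom, then $\Sigma$ is a finite tree whose branching points are triple \citep[Theorem 5.5]{St}.
\end{itemize}
Only the first assertion of the theorem therefore needs a proof.

\begin{proof}
We have $R:=\|X-Y\|>0$ a.s., and $\Sigma$ is not a single point. A continuum of finite length is locally connected, so $\Sigma$ is a dendrite. We recall some standard facts on dendrites \citep[Chapter X]{Na}. If $\Gamma\subset\Sigma$ is a subcontinuum, then $\Sigma\setminus\Gamma$ has countably many components. Each component $T$ is open in $\Sigma$, has a single boundary point $y_T\in\Gamma$, and $\Sigma\setminus T$ is connected. Sending each $T$ to $y_T$ defines a continuous retraction $\rho_\Gamma:\Sigma\to\Gamma$. Finally, there are subcontinua $\Sigma_n$, each a finite union of arcs, such that $\e_n:=\max_{y\in\Sigma}\|\rho_{\Sigma_n}(y)-y\|\to0$.

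\emph{First case: $\P(Y\in\Gamma)>0$ for some arc $\Gamma\subset\Sigma$.} Let $f$ be an injective parameterization of $\Gamma$ by arc length. Define $\hat t$ by $f(\hat t)=\rho_\Gamma(Y)$, and set
$$X^\sharp=X-Y+\rho_\Gamma(Y),\qquad A_0=\{Y\in\Gamma\}.$$
Then $X^\sharp-f(\hat t)=X-Y$, and $X^\sharp=X$ on $A_0$. So (A1) holds for $X^\sharp$.

Let $F$ be a curve on the same parameter interval with $\L(F)\le\L(f)$. The continuous map
$$\Theta(y)=y+(F-f)\big(f^{-1}(\rho_\Gamma(y))\big)$$
sends $\Gamma$ onto $\Im F$ and translates each component of $\Sigma\setminus\Gamma$. Hence $\Theta(\Sigma)$ is admissible in \eqref{eq:sets}. If $\tilde t=\hat t$ outside $A_0$, then $X^\sharp-F(\tilde t)$ equals $X-F(\tilde t)$ on $A_0$ and $X-\Theta(Y)$ elsewhere. In both cases its norm is at least $d(X,\Theta(\Sigma))$. This proves (A2), with $\L(f)$ in place of $L$. Lemma \ref{lem:mult} and Proposition \ref{pro:key} give $\E[\langle W,\rho_\Gamma(Y)\rangle]=\lambda\L(f)>0$, which implies the claim.

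\emph{Second case: $\P(Y\in\Gamma)=0$ for every arc $\Gamma\subset\Sigma$.} Here we work near the ends of $\Sigma$, in the spirit of \cite{OB}. Assume that $\E[W|Y]=0$ a.s. The variables
$$\xi_n=\sup_{0<\|z\|\le2\e_n}\frac{\|X-Y-z\|^p-R^p+\langle W,z\rangle}{\|z\|}$$
are nonnegative, uniformly bounded, and tend to $0$ a.s. Let $u$ be a unit vector and let $T$ be a component of $\Sigma\setminus\Sigma_n$. Set $h=\sup_{y\in T}\|y-y_T\|$, so that $0<h\le\min(\e_n,\mathcal H^1(T))$. Replacing $T$ by the segment $[y_T,y_T+hu]$ gives an admissible set. On $\{Y\in T\}$, assign $X$ to $y_T+hu$ if $\langle W,u\rangle>0$, and to $y_T$ otherwise. Since $\E[\langle W,y_T-Y\rangle\I_{\{Y\in T\}}]=0$, optimality yields
$$0\le-h\,\E\big[\langle W,u\rangle_+\I_{\{Y\in T\}}\big]+2h\,\E\big[\xi_n\I_{\{Y\in T\}}\big].$$
Divide by $h$ and sum over $T$. As $Y\notin\Sigma_n$ a.s., we obtain $\E[\langle W,u\rangle_+]\le2\E[\xi_n]\to0$. This holds for every $u$, so $W=0$ a.s., which contradicts $R>0$.
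\end{proof}

\section{Examples}\label{sec:ex}

All the examples concern open curves in $\R^2$. It is convenient to use finite measures $\mu$, to be normalized afterwards. In the first two, $f$ is a minimizer of
$$\mathcal E(f)=\int d(z,\Im f)^p\,d\mu(z)+\L(f).$$
Such a curve exists by the Arzel\`a--Ascoli theorem, and it solves \eqref{eq:pb} for $V(r)=r^p$ and $L=\L(f)$.

\subsection{Infinite curvature for $p<1$}

\begin{pro}\label{pro:small}
Let $V(r)=r^p$ with $0<p<1$. There are a compactly supported distribution and a length $L>0$, with $G(L)>0$, for which some optimal curve does not have finite curvature.
\end{pro}

\begin{proof}
Let $z_k=2^{-k}(\cos k,\sin k)$ and
$$\mu=4\delta_0+5^{-p}\delta_{(5,0)}+\sum_{k\ge1}3\|z_k\|^{1-p}\delta_{z_k}.$$
The constant curve $0$ shows that $\mathcal E(f)\le4$. If an atom of mass $m$ lies at distance $\rho>0$ from $\Im f$, comparison with a round trip to this atom gives $m\rho^p\le2\rho$, that is, $\rho^{1-p}\ge m/2$. For the origin we have $\rho\le1$, so $0\in\Im f$. For $z_k$ we then have $\rho\le\|z_k\|$, so $z_k\in\Im f$. Since $\L(f)\le4$, the curve misses $(5,0)$, and $G(L)>0$.

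If $f$ had finite curvature, it would have unit one-sided derivatives everywhere. The set $f^{-1}(\{0\})$ would be finite, and $z_k/\|z_k\|$ would have finitely many limit points. But this sequence is dense in the unit circle.
\end{proof}

\subsection{A double point for $1\le p<2$}

The next result proves Conjecture 1.4 of \cite{LS}.

\begin{pro}\label{pro:double}
For every $p\in[1,2)$, there is a finite measure $\mu$ with compact support in $\R^2$ such that every minimizer $f$ of $\mathcal E$ passes through the origin, leaves it, and passes through it again. Moreover, $G(\L(f))>0$.
\end{pro}

\begin{proof}
Let $a=2/(2-p)$, $x_k=2^{-k}$ and $y_k=\e x_k^a$ for $k\ge0$. Constants $C$ depend only on $p$, and $\e>0$ is small in terms of $p$. Since $1+ap=2a-1$,
\begin{equation}\label{eq:scales}
\frac{y_k^2}{x_k}\le C\e\,y_{k+1},\qquad\frac{y_k^2}{x_k}\le C\e^{2-p}\,x_{k+1}y_{k+1}^p.
\end{equation}
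For $k\ge1$, give mass $x_k$ to each of the four points $(\pm x_k,\pm y_k)$, called the atoms of level $k$. Let $B=\{-1\}\times[-10,10]$, and complete $\mu$ by adding $M(\mathcal H^1|_B+\delta_{(1,0)})$, with $M$ large.

Consider the curve which goes down $B$ to $(-1,0)$, visits the upper atoms from left to right, reaches $(1,0)$, returns through the lower atoms to $(-1,0)$, and goes down the rest of $B$. It shows that
\begin{equation}\label{eq:upper}
\mathcal E(f)\le24+C\e^2\le25.
\end{equation}
Set $\rho=\e^2$. By \eqref{eq:upper}, we may fix $M$ so large that every point of $B\cup\{(1,0)\}$ is within $\rho^2$ of $\Im f$.

Call \emph{excess} of an arc its length minus the horizontal distance between its ends. The excess bounds that of every subarc, as well as any backward horizontal displacement. We prove by induction on $k\ge1$ the following statement.
\begin{quote}
$(H_k)$ There are two arcs of $f$, on parameter intervals with disjoint interiors, each crossing the strip $\{|x|\le\frac32x_k\}$ and having excess at most $y_k/10$. The rest of $f$ avoids this strip. For $j\le k$, the atoms of level $j$ are within $y_j/10$ of $\Im f$.
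\end{quote}

\emph{Proof of $(H_1)$.} Consider the maximal arcs of $f$ in the strip $\{|x+1|<\rho\}$ that come within $\rho^2$ of $B$. Each has length at least $\rho/2$, so there are at most $50/\rho$ of them. The $\rho^2$-neighborhood of an arc of length $l$ covers at most a length $l+2\rho^2$ of $B$. So $f$ has length at least $20-100\rho$ in this strip.

Choose times at which $f$ is within $\rho^2$ of $(-1,10)$, of $(-1,-10)$ and of $(1,0)$. The third one, $t_*$, lies between the other two, for otherwise $\L(f)\ge30-4\rho^2$. Follow $f$ backward and forward from $t_*$ until it first meets the line $\{x=-1+\rho\}$. This gives two arcs, each with horizontal displacement at least $2-2\rho$. By \eqref{eq:upper}, the following quantities are then at most $C\e^2=Cy_0^2/x_0$: the two excesses, the length of the rest of $f$ in $\{x>-1+\rho\}$, and $\int d(z,\Im f)^pd\mu(z)$. With \eqref{eq:scales}, this gives $(H_1)$.

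\emph{From $(H_k)$ to $(H_{k+1})$.} For each atom of level $k$, choose a parameter of a nearest point. It belongs to one of the two arcs. Two atoms with the same abscissa cannot use the same arc, since the subarc between their nearest points would have excess at least $1.6\,y_k$. So each arc contains a subarc joining the nearest point of a left atom to that of a right atom. These two subarcs lie in $\{|x|\le x_k+y_k/5\}$, and the rest of $f$ lies in $\{|x|\ge x_k-y_k/5\}$.

Keeping their ends, replace the first subarc by the polygonal line through all upper atoms of level greater than $k$, in the order of their abscissas. Replace the second one in the same way, using the lower atoms. The new arcs have excess at most $C\sum_{j\ge k}y_j^2/x_j\le Cy_k^2/x_k$. The atoms of level greater than $k$ now cost nothing. The other atoms and the points of $B$ keep a nearest point of $\Im f$ on the new curve. By minimality, the excesses of the two subarcs are at most $Cy_k^2/x_k$, and so is $x_{k+1}d(z,\Im f)^p$ for each atom $z$ of level $k+1$. By \eqref{eq:scales}, the two subarcs satisfy $(H_{k+1})$.

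\emph{Conclusion.} Each of the two arcs of $(H_1)$ contains points arbitrarily close to the origin. So $f$ passes through the origin both before and after $t_*$. Finally, suppose that $B\subset\Im f$. Projecting $f$ onto the half-plane $\{y\le10-s\}$ saves a length at least $s$ and, for small $s$, costs at most $Ms^{p+1}$ if $f$ covers the support of $\mu$. Hence $f$ does not cover this support, and $G(\L(f))>0$.
\end{proof}

\subsection{Two optimal curves with different multipliers}

By Remark \ref{rem:unique}, an optimal curve for the quadratic loss has a unique multiplier.

\begin{pro}\label{pro:kink}
Let $V(r)=r^2$. There are a distribution with three atoms and a length $L$, with $G(L)>0$, for which two optimal curves have different multipliers. These curves do not minimize \eqref{eq:pen} for any value of $\lambda$.
\end{pro}

\begin{proof}
Let $z_\pm=(\pm1,0)$, $z=(0,3)$ and $\mu=M\delta_{z_-}+M\delta_{z_+}+\delta_z$. Let $G_1(L)$ and $G_2(L)$ be the minima of
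$$M\|a_--z_-\|^2+M\|a_+-z_+\|^2+\|a-z\|^2$$
under the respective constraints $\|a_--a\|+\|a-a_+\|\le L$ and $\|a_--a_+\|+\|a_+-a\|\le L$. Up to symmetry, a curve visits the nearest points of the atoms in one of these two orders, so $G=\min(G_1,G_2)$. Both $G_i$ are convex. As $M\to\infty$, they converge on $(3,5)$ to
$$\big(3-\sqrt{L^2/4-1}\big)^2\qquad\text{and}\qquad\big(\sqrt{10}+2-L\big)^2.$$
By convexity, their one-sided derivatives converge locally uniformly. The first limit is the smaller one at $L=10/3$ and the larger one at $L=4$. Wherever the limits agree in $[10/3,4]$, the ratio of their derivatives is $L/(4\sqrt{L^2/4-1})\le5/8$. So, for large $M$, there is $L\in[10/3,4]$ at which $G_1=G_2>0$ and the slopes of $G_1$ and $G_2$ differ.

The two corresponding polygonal lines $f_i$ are optimal, and their vertices are nearest points of the atoms. Let $\lambda_i$ be their multipliers. Dilating $f_i$ by $1+s$ and using \eqref{eq:EL} with $\phi=f_i$, we get $G_i((1+s)L)\le G_i(L)-s\lambda_iL+O(s^2)$. As $G_i$ is convex, $G_i'(L)=-\lambda_i$. Hence $\lambda_1\ne\lambda_2$. Finally, $G$ has a concave corner at $L$, so no affine function touches it from below there. This proves the last assertion.
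\end{proof}

\begin{thebibliography}{99}

\bibitem[Buttazzo et al.(2002)]{BOS}
G. Buttazzo, E. Oudet and E. Stepanov. Optimal transportation problems with free Dirichlet regions. In \emph{Variational Methods for Discontinuous Structures}, pages 41--65. Birkh\"auser, 2002.

\bibitem[Delattre and Fischer(2019)]{DF19}
S. Delattre and A. Fischer. Estimation via length-constrained generalized empirical principal curves under small noise. arXiv:1911.06728, 2019.

\bibitem[Delattre and Fischer(2020)]{DF}
S. Delattre and A. Fischer. On principal curves with a length constraint. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2020. arXiv:1707.01326.

\bibitem[Hastie and Stuetzle(1989)]{HS}
T. Hastie and W. Stuetzle. Principal curves. \emph{J. Amer. Statist. Assoc.}, 84:502--516, 1989.

\bibitem[K\'egl et al.(2000)]{KKLZ}
B. K\'egl, A. Krzy\.zak, T. Linder and K. Zeger. Learning and design of principal curves. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 22:281--297, 2000.

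\bibitem[Lu and Slep\v{c}ev(2016)]{LS}
X. Y. Lu and D. Slep\v{c}ev. Average-distance problem for parameterized curves. \emph{ESAIM Control Optim. Calc. Var.}, 22:404--416, 2016. arXiv:1411.2673.

\bibitem[Nadler(1992)]{Na}
S. B. Nadler, Jr. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem[O'Brien(2026)]{OB}
L. D. O'Brien. On the structure of optimal free Dirichlet regions in mass transportation problems. arXiv:2606.30826, 2026.

\bibitem[O'Brien et al.(2025)]{OKK}
L. O'Brien, F. Kobayashi and Y.-H. Kim. Structure of average distance minimizers in general dimensions. arXiv:2503.23256, 2025.

\bibitem[Paolini and Stepanov(2004)]{PS}
E. Paolini and E. Stepanov. Qualitative properties of maximum distance minimizers and average distance minimizers in $\R^n$. \emph{J. Math. Sci.}, 122:3290--3309, 2004.

\bibitem[Stepanov(2006)]{St}
E. Stepanov. Partial geometric regularity of some optimal connected transportation networks. \emph{J. Math. Sci.}, 132:522--552, 2006.

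\end{thebibliography}

\end{document}
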